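# A short proof of the Courtade–Kumar inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that a dictator is the most informative Boolean function, for every dimension, mean and noise level. We follow the induction of Kramer and Saglam but remove its two technical components. Their comparison lemma is replaced by one use each of the inequalities of Cauchy–Schwarz and Chebyshev. Their three-bit lemma is replaced by a half-page argument that ends by minimizing a trinomial. No computer verification is used.

## 1. Introduction

Let $X$ be uniform on $\{-1,1\}^n$. Let $Y_i=X_iN_i$, where the $N_i$ are independent signs with mean $\rho\in[0,1]$, independent of $X$. Logarithms are natural, and $L=\log 2$. Let $h(t)$ be the entropy of a random sign with mean $t$, and put $\Phi(t)=L-h(t)$.

**Theorem 1.** For every $n\ge1$, every $f:\{-1,1\}^n\to\{-1,1\}$ and every $\rho\in[0,1]$,
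$$I(f(X);Y)\le\Phi(\rho).$$

The dictators $f(x)=\pm x_i$ attain equality.

### Previous work

Theorem 1 was conjectured by Courtade and Kumar [2]. Samorodnitsky [7] proved it for small $\rho$, and Yu [9] proved it for balanced $f$ and $\rho\le0.914$.

Several full proofs appeared in 2026. Those of Ky and Tran [4] and of Chen et al. [1] bound entropy production along the noise semigroup and are computer-assisted. Mahdavifar and Beirami [5] combine a differential argument with spectral estimates. Two further proofs, through stronger inequalities, were released by OpenAI [6]; see [3, §1.2].

The simplest earlier proof known to us is that of Kramer and Saglam [3]. They found a mean-dependent strengthening, Theorem 2 below. They prove it by induction on $n$, fixing a coordinate with $|\mathbb E[f(X)X_i]|\le1/2$. Their induction step has two technical components.

* A *comparison lemma* replaces $f(X)$ by an auxiliary unbiased bit. It needs the concavity of an implicitly defined function, and further inequalities comparing asymmetric binary channels with symmetric ones.
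* A *three-bit lemma* supplies a two-variable inequality. Its proof takes several pages. It uses convolutions of series tails, stochastic orderings, moment estimates, and a separate analysis of an explicit transcendental function.

### What is new

The contribution of this paper is an induction step that needs neither component.

1. We use no auxiliary bit. We work with the posterior mean of the fixed coordinate under its size-biased law. The comparison we need then takes one line, (12) below.
2. We fix a coordinate with correlation at most $3/8$, instead of $1/2$. Up to symmetry, only two functions have no such coordinate, and each is handled in a few lines.
3. We bound an entropy ratio below by its logarithm. Together with the constant $3/8$, this makes the scalar inequality hold term by term, with no convolutions. Every term is minimized at the same point (Lemma 3).

Theorem 2 and the inductive scheme are due to Kramer and Saglam. So are the ideas of bounding the term $J$ below by second moments and of comparing coefficients in $\rho^2$. We assume none of their results. The proof uses only the chain rule for entropy, the inequalities of Jensen and Cauchy–Schwarz, and Chebyshev's inequality
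$$\mathbb E\,u(T)\cdot\mathbb E\,v(T)\le\mathbb E[u(T)v(T)]\qquad(u,v\text{ increasing}).$$

## 2. The statement proved by induction

We have $\Phi'=-h'=\operatorname{artanh}$. Hence, on $[-1,1]$,
$$\Phi(t)=\sum_{k\ge1}c_kt^{2k},\qquad c_k=\frac1{2k(2k-1)},\qquad\sum_{k\ge1}c_k=L.$$
It follows that $\Phi(t)-t^2/2$ is convex, that $\Phi(t)/t$ increases on $(0,1]$, and that
$$\Phi(t)\ge t^2/2,\qquad h(t)\ge L(1-t^2).\tag{1}$$

Theorem 1 is trivial for $\rho\in\{0,1\}$, so fix $0<\rho<1$. Define
$$\psi(t)=\frac{\rho^2\Phi(t)-\Phi(\rho t)}{1-\rho^2}=\sum_{j\ge1}c_{j+1}(\rho^2+\rho^4+\dots+\rho^{2j})\,t^{2j+2}\ \ge0,\tag{2}$$
and
$$\kappa=\psi(1)=\frac{h(\rho)}{1-\rho^2}-L.$$
For a Boolean function $f$, write $U=f(X)$ and $m=\mathbb EU$, and set
$$D(f)=\frac{H(U\mid Y)}{1-\rho^2}-H(U)-\kappa\,(1-m^2).$$
Constants and dictators have $D(f)=0$. Permuting or negating input coordinates does not change $D(f)$.

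**Theorem 2** (Kramer–Saglam [3]). Every Boolean function satisfies $D(f)\ge0$.

This implies Theorem 1. Indeed, $(1-\rho^2)\kappa=\rho^2L-\Phi(\rho)$, so $D(f)\ge0$ and (1) give
$$
\begin{aligned}
I(U;Y)&\le\rho^2h(m)-\big(\rho^2L-\Phi(\rho)\big)(1-m^2)\\
&=\Phi(\rho)-\rho^2\Phi(m)-m^2\Phi(\rho)+L\rho^2m^2\\
&\le\Phi(\rho)-(1-L)\rho^2m^2.
\end{aligned}\tag{3}
$$

## 3. A scalar inequality

**Lemma 3.** For $0<t\le1$,
$$\frac L2\left(\frac{h(\rho t)}{h(\rho)}-1\right)+\frac83\cdot\frac{\psi(t)}t>\kappa.$$

*Proof.* Let $r_j=\sum_{k>j}c_k$, so that $r_0=L$. Since $c_k<\frac1{4k-3}-\frac1{4k+1}$, we have $r_j<\frac1{4j+1}$. From $h(x)=\sum_kc_k(1-x^{2k})$ we get
$$\frac{h(x)}{1-x^2}=\sum_{j\ge0}r_jx^{2j},\qquad\text{and so}\qquad\kappa<\sum_{j\ge1}\frac{\rho^{2j}}{4j+1}.\tag{4}$$

*The first term.* For $j\ge1$ we have $\frac{2j+1}{4j+1}\le\frac35<L$. Thus $r_j\le L/(2j+1)$ for all $j\ge0$, and (4) gives
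$$\frac{h(x)}{1-x^2}\le L\,\frac{\operatorname{artanh}x}{x},\qquad\text{that is,}\qquad-L\,\frac{h'(x)}{h(x)}\ge\frac{x}{1-x^2}\qquad(0<x<1).$$
(This is a differential form of an entropy bound of Topsøe [8].) Using $y-1\ge\log y$, we obtain
$$\frac L2\left(\frac{h(\rho t)}{h(\rho)}-1\right)\ge\frac L2\log\frac{h(\rho t)}{h(\rho)}\ge\frac12\int_{\rho t}^{\rho}\frac{x\,dx}{1-x^2}=\sum_{j\ge1}\rho^{2j}\,\frac{1-t^{2j}}{4j}.\tag{5}$$

*The second term.* In (2), use $\rho^2+\dots+\rho^{2j}\ge j\rho^{2j}$ and $jc_{j+1}=\frac{j}{(2j+2)(2j+1)}\ge\frac1{4(2j+1)}$. This gives
$$\frac83\cdot\frac{\psi(t)}t\ge\sum_{j\ge1}\rho^{2j}\,\frac{2t^{2j+1}}{3(2j+1)}.\tag{6}$$

*Comparing coefficients.* By (4)–(6), it suffices to show that for every $j\ge1$,
$$\frac{1-t^{2j}}{4j}+\frac{2t^{2j+1}}{3(2j+1)}\ \ge\ \frac1{4j+1}=\frac1{4j}\left(1-\frac1{4j+1}\right).$$
The left side has derivative $t^{2j-1}\left(\frac{2t}3-\frac12\right)$. Its minimum is therefore at $t=3/4$, where it equals
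$$\frac1{4j}\left(1-\frac{(9/16)^j}{2j+1}\right).$$
So we need $(9/16)^j\le\frac{2j+1}{4j+1}$. For $j=1$ this reads $\frac9{16}\le\frac35$. For $j\ge2$ the left side is below $\frac12$ and the right side is above $\frac12$. ∎

## 4. Fixing one coordinate

Let $n\ge2$, and let $f_\pm$ be the restrictions of $f$ to $x_n=\pm1$. Put
$$Z=(Y_1,\dots,Y_{n-1}),\qquad d=\mathbb E[UX_n],\qquad\beta=\mathbb E[X_n\mid U,Z],\qquad b=\mathbb E[X_n\mid U].$$
Since $b=\mathbb E[\beta\mid U]$, Jensen's inequality for the convex functions $\Phi(t)-t^2/2$ and $t^2$ gives
$$J:=\mathbb E\,\Phi(\beta)-\mathbb E\,\Phi(b)\ \ge\ \tfrac12\big(\mathbb E\beta^2-\mathbb Eb^2\big)\ \ge\ 0.\tag{7}$$

**Lemma 4.** We have $D(f)=\frac12\big(D(f_+)+D(f_-)\big)+G$, where
$$G=J+\mathbb E\,\psi(\beta)-\kappa d^2.$$

*Proof.* The restrictions $f_\pm$ have means $m\pm d$. Hence
$$D(f)-\frac{D(f_+)+D(f_-)}2=\frac{H(U\mid Y)-H(U\mid X_n,Z)}{1-\rho^2}-\big(H(U)-H(U\mid X_n)\big)-\kappa d^2.$$
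Each of $X_n$ and $Y_n$ is a uniform sign independent of $Z$. Also $\mathbb E[Y_n\mid U,Z]=\rho\beta$, because $N_n$ is independent of $(X,Z)$. The chain rule therefore gives
$$
\begin{aligned}
H(U)-H(U\mid X_n)&=L-H(X_n\mid U)=\mathbb E\,\Phi(b),\\
H(U\mid Z)-H(U\mid X_n,Z)&=L-H(X_n\mid U,Z)=\mathbb E\,\Phi(\beta),\\
H(U\mid Z)-H(U\mid Y)&=L-H(Y_n\mid U,Z)=\mathbb E\,\Phi(\rho\beta).
\end{aligned}\tag{8}
$$
Substitute these identities and use $\Phi(\beta)-\Phi(\rho\beta)=(1-\rho^2)\big(\Phi(\beta)+\psi(\beta)\big)$. ∎

The next proposition is the main step. If $D(f)\le0$, then $Y$ carries much information about $U$. The part carried by $Z$ makes $J$ large. The part carried by $Y_n$ makes $|\beta|$, and hence $\psi(\beta)$, large. Lemma 3 balances the two.

**Proposition 5.** If $D(f)\le0$ and $0<|d|\le3/8$, then $G>0$.

*Proof.* Put
$$g=\mathbb E[U\mid Z],\qquad w=1-m^2,\qquad q=\mathbb E[1-g^2],\qquad a=\mathbb E|\beta|,\qquad S=\mathbb E\beta^2.$$
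Since $d\ne0$, the function $f$ is not constant, so $w>0$. Since $d=\mathbb E[U\beta]$, we have $a\ge|d|>0$.

*Step 1: Cauchy–Schwarz.* Given $Z$, the variable $\beta$ is a function of the sign $U$, and its mean is $\mathbb E[X_n\mid Z]=0$. Hence $\beta=\lambda(U-g)$ for some $\lambda=\lambda(Z)$. Consequently
$$\mathbb E\big[|\beta|\,\big|\,Z\big]=|\lambda|(1-g^2),\qquad\mathbb E[\beta^2\mid Z]=\lambda^2(1-g^2).$$
By Cauchy–Schwarz, $a^2\le Sq$. By (1), $H(U\mid Z)=\mathbb E\,h(g)\ge Lq$. In particular $H(U\mid Z)>0$, and
$$d^2\le Sq,\qquad\frac{L}{H(U\mid Z)}\le\frac S{a^2}.\tag{9}$$

*Step 2: a lower bound for $J$.* We use the standard bound of mutual information by $\chi^2$-information. Since $\log y\le y-1$ and $U/(1+Um)=(U-m)/w$,
$$I(U;Z)=\mathbb E\log\frac{1+Ug}{1+Um}\le\frac{\mathbb E[(U-m)(g-m)]}w=1-\frac qw.\tag{10}$$
The variable $b$ is a mean-zero function of $U$ with $\mathbb E[Ub]=d$. Thus $b=d(U-m)/w$ and $\mathbb Eb^2=d^2/w$. Now (7), (9), (10) and $a\ge|d|$ give
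$$2J\ \ge\ S-\frac{d^2}w\ \ge\ S\Big(1-\frac qw\Big)\ \ge\ S\,I(U;Z)\ \ge\ Ld^2\left(\frac{H(U)}{H(U\mid Z)}-1\right).\tag{11}$$

*Step 3: size-biasing.* Let $T\in(0,1]$ have the size-biased law of $|\beta|$, that is, $\mathbb P(T=t)=t\,\mathbb P(|\beta|=t)/a$. Then
$$S=a\,\mathbb ET,\qquad\mathbb E\,\Phi(\rho\beta)=a\,\mathbb E\frac{\Phi(\rho T)}T,\qquad\mathbb E\,\psi(\beta)=a\,\mathbb E\frac{\psi(T)}T.$$
Both $t$ and $\Phi(\rho t)/t$ increase with $t$. So (8), (9) and Chebyshev's inequality give
$$L-L\,\frac{H(U\mid Y)}{H(U\mid Z)}=\frac{L\,\mathbb E\,\Phi(\rho\beta)}{H(U\mid Z)}\le\mathbb ET\cdot\mathbb E\frac{\Phi(\rho T)}T\le\mathbb E\,\Phi(\rho T).\tag{12}$$
Equivalently, $L\,H(U\mid Y)\ge H(U\mid Z)\,\mathbb E\,h(\rho T)$.

*Step 4: using the hypotheses.* By (1), $Lw\le H(U)$. Hence $D(f)\le0$ implies
$$L\,H(U\mid Y)\le(1-\rho^2)(L+\kappa)H(U)=h(\rho)H(U).$$
Together with Step 3, this gives
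$$\frac{H(U)}{H(U\mid Z)}\ge\frac{\mathbb E\,h(\rho T)}{h(\rho)}.$$
Insert this bound into (11). Since $|d|\le3/8$, we also have $a\ge|d|\ge\frac83d^2$. Therefore
$$J+\mathbb E\,\psi(\beta)\ \ge\ d^2\,\mathbb E\left[\frac L2\left(\frac{h(\rho T)}{h(\rho)}-1\right)+\frac83\cdot\frac{\psi(T)}T\right]\ >\ \kappa d^2,$$
by Lemma 3. ∎

## 5. Proof of Theorem 2

Suppose that $D(f)<0$, with $n$ as small as possible. Every Boolean function of one variable is a constant or a dictator, so $n\ge2$. By minimality and Lemma 4,
$$G<0,\quad\text{whichever coordinate is placed last.}\tag{13}$$

Negate input coordinates so that every $d_i=\mathbb E[UX_i]$ is nonnegative. If $d=0$, then $G\ge0$ by (2) and (7). If $0<d\le3/8$, then $G>0$ by Proposition 5. So (13) forces $d_i>3/8$ for every $i$.

If $n\ge4$, this contradicts
$$d_1+d_2+d_3+d_4\le\mathbb E|X_1+X_2+X_3+X_4|=\tfrac32.$$
Thus $n\in\{2,3\}$. Each $d_i$ is an average of $2^{n-1}$ integers, so it is a multiple of $1/4$. Hence $d_i\ge1/2$. On the other hand, for these two values of $n$,
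$$\sum_id_i\le\mathbb E\Big|\sum_iX_i\Big|=\frac n2.$$
So every $d_i$ equals $1/2$, and $f(x)$ is the sign of $\sum_ix_i$ whenever this sum is nonzero.

**The case $n=2$.** Since $d_1=d_2$, we have $f(1,-1)=f(-1,1)$, so $f$ is AND or OR. One value of $U$ has probability $1/4$ and determines $X_2$. On that event $|\beta|=1$. Hence $\mathbb E\,\psi(\beta)\ge\kappa/4=\kappa d^2$. This gives $G\ge0$, contrary to (13).

**The case $n=3$.** Here $f$ is the majority function $\frac12(x_1+x_2+x_3-x_1x_2x_3)$. Put $\varepsilon=\rho(1-\rho^2)/2$. Then $|\mathbb E[U\mid Y]|$ equals $\rho+\varepsilon$ with probability $1/4$, and $\rho-\varepsilon$ with probability $3/4$.

Write $A=\operatorname{artanh}$. Concavity of $h$ gives $h(x)-h(\rho)\ge(\rho-x)A(x)$. Since $m=0$,
$$(1-\rho^2)D(f)=H(U\mid Y)-h(\rho)\ge\frac\varepsilon4\big[3A(\rho-\varepsilon)-A(\rho+\varepsilon)\big].$$
The factorizations
$$2\pm2(\rho+\varepsilon)=(1\pm\rho)^2(2\mp\rho),\qquad2\pm2(\rho-\varepsilon)=(1\pm\rho)(2+\rho^2\mp\rho)$$
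give
$$A(\rho+\varepsilon)=2A(\rho)-A(\rho/2),\qquad A(\rho-\varepsilon)=A(\rho)-A\Big(\frac\rho{2+\rho^2}\Big)>A(\rho)-A(\rho/2).$$
So the bracket exceeds $A(\rho)-2A(\rho/2)$. This is nonnegative, because $A$ is convex on $[0,1)$ and $A(0)=0$. Hence $D(f)>0$, a contradiction.

This proves Theorem 2, and Theorem 1 follows by (3). ∎

**Remark (equality).** For $0<\rho<1$, the same argument shows that only dictators attain equality in Theorem 1. By (3), equality forces $m=0$ and $D(f)=0$. Delete the variables on which $f$ does not depend, and suppose that at least two remain. AND and OR are unbalanced, and majority of three has $D>0$. So we may assume $|d|\le3/8$.

Lemma 4 and Theorem 2 give $G\le0$, so $d=0$ by Proposition 5. Then $\mathbb E\,\psi(\beta)=0$, and hence $\beta=0$. In terms of the Fourier coefficients of $f$,
$$0=\mathbb E[U\beta\mid Z]=\mathbb E[UX_n\mid Z]=\sum_{R\ni n}\hat f(R)\,\rho^{|R|-1}\prod_{i\in R\setminus\{n\}}Y_i.$$
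Thus $f$ does not depend on $x_n$, a contradiction.
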